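\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Brownian cover times of manifolds\\ with boundary and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
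Let $M$ be a compact connected Riemannian manifold of dimension $d\geq 3$ with boundary, possibly having convex corners. Let $\cC_\eps$ be the time taken by reflecting Brownian motion to pass within distance $\eps$ of every point of $M$. We determine the asymptotic distribution of $\cC_\eps$ as $\eps\downarrow0$, prove a strong law of large numbers, and show that the last uncovered regions are asymptotically Poisson. The factor $d$ in the strong law of Dembo, Peres and Rosen for closed manifolds becomes $2(d-1)$ for a smooth boundary. In general it becomes the supremum, over faces, of the ratio of dimension to solid angle. For example, with $L=\log(1/\eps)$, for the unit ball in $\R^3$ the probability $\Pr[\frac32\eps\cC_\eps-4L-4\log L\leq\zeta]$ tends to $\exp(-\frac{\pi^2}{4}e^{-\zeta/2})$. For the unit cube, $\Pr[2\pi\eps\cC_\eps-4L-4\log L\leq\zeta]$ tends to $\exp(-\frac{3\pi}{8}e^{-\zeta/2}-3e^{-\zeta/4})$, which is not a Gumbel law.
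\end{abstract}

\section{Introduction}

The {\em cover time} problem asks how long a Brownian particle in a compact space $M$ takes to come within distance $\eps$ of every point. We denote this time by $\cC_\eps$. It is the first time at which the Wiener sausage of radius $\eps$ fills $M$, and we are interested in its behaviour for small $\eps$.

The classical case is that of a closed manifold of dimension $d\geq3$. Following work of Matthews \cite{Mat} on spheres, Dembo, Peres and Rosen \cite{DPR} proved that, almost surely,
\begin{equation}\label{e:DPR}
\cC_\eps\sim d\,\kappa\,\eps^{2-d}\log(1/\eps),
\end{equation}
where $\kappa$ is the multiple of the volume given at \eqref{e:kappa} below. For the flat torus, Goodman and den Hollander \cite{GdH} obtained the large deviations. For random walk on a discrete torus the fluctuations are Gumbel, by a theorem of Belius \cite{Bel} which was extended to many vertex-transitive graphs in \cite{BHT}.

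Closed surfaces behave differently. The strong law for them is in \cite{DPRZ}, and a limit law for the two-dimensional torus was obtained recently in \cite{DRZ}.

A third case is that of a particle confined to a region by reflection at its boundary. This case arises when one estimates a region, or its topology, from a single observed trajectory, and much less is known about it. Cholaquidis et al.\ \cite{CFLP} bounded the Hausdorff distance between the path and the region. Guillaume \cite{Gui} showed that the time needed is of order $\eps^{2-d}\log(1/\eps)$ for $d\geq3$, and found the first-order asymptotics of the principal eigenvalue for one small target near a smooth boundary. To our knowledge, neither the limit law of $\cC_\eps$ nor the constant replacing $d$ in \eqref{e:DPR} has been determined, even for a ball in $\R^3$.

We answer both questions for every $d\geq 3$ and every compact manifold with $C^2$ boundary. We also allow convex corners, whose angles may vary from point to point. This includes all convex polytopes and all manifolds with corners in the usual sense. The boundary always changes the leading constant, and the last regions to be covered lie near the boundary.

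There is a parallel theory for coverage by balls with independent uniform centres. The limit law without boundary effects is due to Hall \cite{Hall} and Janson \cite{Jan}. Penrose \cite{Pen} obtained limit laws for smooth Euclidean domains and for polytopes of dimension at most three, and strong laws involving the solid angles of faces. Penrose and Yang \cite{PY} treated manifolds with smooth boundary. In that theory, the chance that a set is missed depends on its volume, whereas for Brownian motion it depends on a capacity. Our main observation is that, for the sets which matter, the capacity is determined by the volume to sufficient accuracy. This follows from the isoperimetric inequality in convex cones \cite{LP}.

\section{Statement of results}

\subsection{Mathematical framework}

Throughout, $d\geq3$. By a {\em cone} we mean a closed convex polyhedral cone in $\R^d$ with non-empty interior; $\R^d$ itself is allowed. Let $M$ be a compact connected subset of a smooth $d$-dimensional Riemannian manifold. We assume that $M$ has {\em convex corners}, in the following sense. Each $p\in M$ has a neighbourhood $O$ with a $C^2$ diffeomorphism $\psi$ onto an open ball about the origin $o\in\R^d$, such that $\psi(p)=o$ and $\psi(O\cap M)=\psi(O)\cap K$ for some cone $K$. If $K$ is always $\R^d$ or a half-space, then $M$ is a manifold with $C^2$ boundary. No condition is placed on the sign of any curvature.

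Write $\dist$ for the geodesic distance within $M$, and $B(x,r)$ for a closed ball, in $M$ or in $\R^d$ according to where $x$ lies. Let $v_k$ be $k$-dimensional Hausdorff measure on $M$, and $v:=v_d$. Write $|\cdot|$ for Lebesgue measure in $\R^d$, $\|\cdot\|$ for the Euclidean norm, and $\omega_k$ for the volume of the unit ball in $\R^k$. Zero-dimensional measures are counting measures.

Let $(X_t)$ be reflecting Brownian motion in $M$, the diffusion with Dirichlet form $\frac12\int_M\|\nabla f\|^2dv$ on $H^1(M)$. Write $\Pr_x$ for its law when $X_0=x$. Define
\[
D_t(x):=\dist(x,X[0,t]),\qquad \cC_\eps:=\inf\{t\geq0: D_t(x)\leq\eps\ \ \forall x\in M\}.
\]
We use the normalization
\begin{equation}\label{e:kappa}
\kappa:=\frac{2v(M)}{d(d-2)\omega_d},\qquad S_\eps:=\frac{\eps^{d-2}\cC_\eps}{\kappa},\qquad L:=\log(1/\eps).
\end{equation}
Given $s>0$, put $t=\kappa\eps^{2-d}s$. Let $\Xi_{\eps,s}$ be a maximal subset of the uncovered set $\{x:D_t(x)>\eps\}$ whose points are more than $2\eps$ apart, selected from that set by a fixed measurable rule. This point process marks the holes left at time $t$. It is empty if and only if $S_\eps\leq s$.

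Let $\sigma$ be the uniform probability measure on $\bS$. For a cone $K$, let $\sigma_K$ be the restriction of $\sigma$ to $K$, and set
\[
\alpha(K):=\sigma(K\cap\bS),\quad b_K:=\int\xi\,\sigma_K(d\xi),\quad E_K:=K\cap(-K),\quad \hat K:=K\cap E_K^\perp .
\]
Thus $\alpha(K)$ is the solid angle, and $K$ is the orthogonal sum of the subspace $E_K$ and the cross-section $\hat K$. Let $\{(\xi_i,\tau_i)\}$ be a Poisson process on $\bS\times(0,\infty)$ with intensity $\sigma_K(d\xi)d\tau$. Put $Z_K:=\{y\in\R^d:y\cdot\xi_i<\tau_i\ \forall i\}$ and
\begin{equation}\label{e:H}
H(K):=\int_{\hat K}e^{-b_K\cdot y}\,\E\big[\,|K\cap(y+Z_K)|^{-1}\big]\,dy,
\end{equation}
where $dy$ is Lebesgue measure on $E_K^\perp$. Call $K$ {\em non-obtuse} if $y\cdot y'\geq0$ for all $y,y'\in\hat K$. Examples are half-spaces, orthants and wedges of angle at most $\pi/2$. We show in Lemma \ref{l:H} that $0<H(K)<\infty$, and that
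\begin{equation}\label{e:Hexp}
H(K)=\omega_k\Big(\frac{\alpha(K)\,\omega_{d-1}}{2d\,\omega_d}\Big)^k\qquad\text{if $K$ is non-obtuse and $\dim E_K=k\geq1$.}
\end{equation}

For $x\in M$ let $K_x$ be the tangent cone of $M$ at $x$. In a chart as above, it is the preimage under $d\psi_x$ of the cone generated by $K-\psi(x)$. We identify each tangent space isometrically with $\R^d$, and write $\alpha(x):=\alpha(K_x)$. For $0\leq k\leq d$ set
\[
M_k:=\{x\in M:\dim E_{K_x}=k\}.
\]
In a chart, $M_k$ corresponds to the relative interiors of the $k$-dimensional faces of $K$. Finally, define
\[
\beta:=\sup\Big\{\frac{k}{\alpha(x)}:1\leq k\leq d,\ x\in M_k\Big\},\qquad
c_{d,k}:=\omega_k\Big(\frac{k(d-2)\omega_{d-1}}{2d\,\omega_d}\Big)^k .
\]

\subsection{Main results}

All of the following results hold under $\Pr_{x_0}$, for any starting point $x_0\in M$. We begin with a smooth boundary.

\begin{theo}\label{t:smooth}
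Suppose $M$ is a manifold with non-empty $C^2$ boundary. Then for $\zeta\in\R$,
\[
\lim_{\eps\downarrow0}\Pr_{x_0}\big[S_\eps-2(d-1)(L+\log L)\leq\zeta\big]=\exp\big(-c_{d,d-1}\,v_{d-1}(\partial M)\,e^{-\zeta/2}\big).
\]
Moreover, if $s=2(d-1)(L+\log L)+\zeta$, then $\Xi_{\eps,s}$ converges in distribution to a Poisson process on $\partial M$ with intensity measure $c_{d,d-1}e^{-\zeta/2}v_{d-1}$.
\end{theo}

This is a special case of the next result. Define a measure on $M$ by
\begin{equation}\label{e:mu}
\mu_{\eps,s}(dx):=\sum_{k=0}^d\Big(\frac{(d-2)s}{\eps}\Big)^kH(K_x)\,e^{-s\alpha(x)}\,\1_{M_k}(x)\,v_k(dx).
\end{equation}

\begin{theo}\label{t:main}
Suppose $M$ has convex corners, and let $\eps\downarrow0$.

(a) We have $\ \sup_{s\geq1}\big|\Pr_{x_0}[S_\eps\leq s]-\exp(-\mu_{\eps,s}(M))\big|\to0$.

(b) If $s=s(\eps)\geq1$ and $\mu_{\eps,s}$ converges weakly to a finite non-zero measure $\mu$, then $\Xi_{\eps,s}$ converges in distribution to a Poisson process with intensity measure $\mu$.
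\end{theo}

\begin{coro}\label{c:poly}
Let $M$ be a convex polytope in $\R^d$. For each face $F$, let $k(F)$ be its dimension and $K_F$ the tangent cone along it. Call $F$ critical if $k(F)=\beta\alpha(K_F)$. Then for $\zeta\in\R$,
\[
\lim_{\eps\downarrow0}\Pr_{x_0}[S_\eps-\beta(L+\log L)\leq\zeta]=\exp\Big(-\sum_{F\ {\rm critical}}a_F\,v_{k(F)}(F)\,e^{-k(F)\zeta/\beta}\Big),
\]
where $a_F:=((d-2)\beta)^{k(F)}H(K_F)$. If $F$ is critical and $K_F$ is non-obtuse, then $a_F=c_{d,k(F)}$.
\end{coro}

\begin{remk}
For $d=3$ we have $\kappa=v(M)/(2\pi)$, $c_{3,1}=1/4$ and $c_{3,2}=\pi/16$, which gives the examples in the abstract. A convex polyhedron with smallest dihedral angle $\vartheta$ has $\beta=\max(4,2\pi/\vartheta)$. Its critical faces are non-obtuse, so the limit law is always in closed form. The last holes are near the two-dimensional faces if $\vartheta>\pi/2$, and near the sharpest edges if $\vartheta<\pi/2$. Both contribute if $\vartheta=\pi/2$. For the cube in any dimension, $\beta=2^{d-1}$ and the critical faces are those of dimensions 1 and 2.
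\end{remk}

\begin{remk}
When the angles vary, one evaluates \eqref{e:mu} by Laplace's method, and the second-order term can change. Suppose $d=3$ and the dihedral angle has a non-degenerate minimum $\vartheta<\pi/2$ at one point of $M_1$, with a larger infimum outside each neighbourhood of that point. Then $S_\eps-\beta(L+\frac12\log L)$ has a limit of Gumbel type.
\end{remk}

Our last result is the strong law of large numbers.

\begin{theo}\label{t:slln}
Suppose $M$ has convex corners. Then $S_\eps/L\to\beta$ almost surely as $\eps\downarrow0$. In particular, the limit is $2(d-1)$ if $M$ has a non-empty $C^2$ boundary.
\end{theo}

\begin{remk}
If $\partial M=\varnothing$ then $\beta=d$, and we recover \eqref{e:DPR}. In terms of the Hausdorff distance $d_H$, Theorem \ref{t:slln} says that $t\,d_H(X[0,t],M)^{d-2}/\log t\to\kappa\beta/(d-2)$ almost surely as $t\to\infty$. We do not treat re-entrant corners, for which Lemma \ref{l:iso} fails, nor the case $d=2$.
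\end{remk}

\subsection{Overview of proofs}

At the relevant times, the holes have diameter of order $\eps/L$. The function $D_t$ is 1-Lipschitz, so its behaviour on this scale is governed by its values at finitely many points. We therefore need the probability that the path avoids a finite union $F$ of balls of radius about $\eps$. By an estimate of the type in \cite{AB}, this is close to $e^{-t\lambda(F)}$, where $\lambda(F)$ is a principal eigenvalue.

It is classical that such an eigenvalue is proportional to a capacity to first order; see \cite{RT,Gui}. We need relative error $o(1/L)$, uniformly up to the corners. In Section \ref{s:geom} we compare $M$ with its tangent cones, using maps modelled on those of \cite[Lemma 3.1]{PY}. In Section \ref{s:avoid} we bound $\lambda(F)$ from below in terms of volumes. When the centres in a cluster lie within $O(\eps/L)$ of the apex of a cone, their balls form an almost spherical sector, and a test function shows that the bound is sharp enough. For other clusters the volume is larger, and the same bound shows that they are rare. These estimates give the strong law in Section \ref{s:slln}.

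In Section \ref{s:H} we describe the limiting profile of $D_t$ near a hole. In Section \ref{s:weak} we count the holes by weighting each point with the reciprocal volume of its clump, as in Aldous' clumping heuristic \cite{Ald}. Using slightly enlarged clumps keeps the weight bounded. We then compute factorial moments. For random walks on graphs, exponential approximation and moments were combined in \cite{BHT}.

\subsection{Reflecting Brownian motion}

We write $c,C$ for positive constants, which may change from line to line and depend only on $M$ and on quantities declared to be fixed.

The space $M$ is locally bi-Lipschitz equivalent to convex bodies. Hence $v(B(x,r))\asymp r^d$ for $r\leq1$, and the Poincar\'e inequality holds on balls. Also, Lipschitz functions are dense in $H^1(M)$, the embedding $H^1(M)\subset L^2(M)$ is compact, and
\begin{equation}\label{e:sob}
\|u\|_{L^{2d/(d-2)}}\leq C\|\nabla u\|_{L^2}\qquad\text{if }\textstyle\int_M u\,dv=0.
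\end{equation}
By \cite{Stu} (see \cite{BH} for Euclidean domains), $X$ can be started at any point and has continuous paths, and its transition density satisfies
\begin{equation}\label{e:gauss}
cu^{-d/2}e^{-C\dist(x,y)^2/u}\leq p_u(x,y)\leq Cu^{-d/2}e^{-c\dist(x,y)^2/u},\qquad 0<u\leq1.
\end{equation}
Together with the spectral gap, this gives
\begin{equation}\label{e:mix}
|v(M)p_u(x,y)-1|\leq Ce^{-cu},\qquad u\geq1.
\end{equation}
We write $\Pr$, without a subscript, for the law of the stationary process.

\section{Approximating the manifold by cones}\label{s:geom}

For $z\in M_k$ put
\[
\delta(z):=c_0\min\{1,\dist(z,M_0\cup\dots\cup M_{k-1})\},
\]
where $c_0\in(0,1)$ is a small constant and $\dist(z,\varnothing)=\infty$.

\begin{lemm}[Comparison with the tangent cone]\label{l:chart}
If $c_0$ is small enough, the following hold for all $k$ and $z\in M_k$.

(a) $K_z$ lies in a family $\cK$ consisting of the images of finitely many cones under all linear maps $T$ with $\|T\|,\|T^{-1}\|\leq C$. In particular $\alpha(z)\geq c$.

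(b) There is a map $\phi_z:B(z,\delta(z))\to K_z$ with $\phi_z(z)=o$, taking the open ball onto a relatively open subset of $K_z$. For $r\leq\delta(z)$, its restriction to $B(z,r)$ is $(1+Cr)$-bi-Lipschitz, with image containing $K_z\cap B(o,r-Cr^2)$. Moreover $\phi_z(x)\in E_{K_z}$ if and only if $x\in M_k$, and in that case $|\alpha(x)-\alpha(z)|\leq C\dist(x,z)$.

(c) For $0<r\leq1$ and $y\in M$,
\begin{gather*}
v_k\{x\in M_k\cap B(z,r):\alpha(x)\leq\alpha(z)+Cr\}\geq cr^k,\\
v_k(M_k\cap B(y,r))\leq Cr^k,\qquad v_k\{x\in M_k:\delta(x)\leq r\}\leq Cr.
\end{gather*}

(d) For $x\in M$ and $0<r\leq c$, there is $x'\in M$ with $\dist(x,x')+r\leq\min(\delta(x'),Cr)$.
\end{lemm}

\begin{proof}
By compactness we can choose finitely many charts $(O,\psi,K)$, with $\psi$ and $\psi^{-1}$ having bounded first and second derivatives, such that each $z\in M$ lies in one of them at distance at least $c$ from $\partial O$. Take such a chart for $z$, and let $G$ be the $k$-face of $K$ having $\psi(z)$ in its relative interior. For $x$ in the preimage of this relative interior, $K_x$ is the image of one fixed cone under $(d\psi_x)^{-1}$. This gives (a), and shows that $\alpha$ is Lipschitz on that preimage.

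Set $\phi_z(x):=(d\psi_z)^{-1}(\psi(x)-\psi(z))$. In these coordinates the metric tensor is Lipschitz and equals the identity at $o$. Thus lengths of curves within distance $O(r)$ of $z$ change by a factor $1+O(r)$. Shortest paths between points of $B(z,r)$ stay in $B(z,2r)$, and the straight segments between their images correspond to paths in $M$ because $K$ is convex. So distances also change by a factor $1+O(r)$.

Let $P$ be the hyperplane of a facet of $K$ that does not contain $G$. Then $G\cap P$ is a face of dimension less than $k$. By Hoffman's bound for linear inequalities \cite{Hof}, the distance from a point of $G$ to $G\cap P$ is at most $C$ times its distance to $P$. Hence every such $P$ is at distance at least $c\,\delta(z)/c_0$ from $\psi(z)$, with $c$ independent of $c_0$. Within this distance of $o$, the set $K-\psi(z)$ agrees with the cone it generates. Taking $c_0$ small gives (b).

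If $y\in G$ then $G\cap B(y,r)\supset y+(G\cap B(o,r))$. With the Lipschitz property of $\alpha$, this gives the first bound in (c). The other two hold because, in each chart, $M_k$ lies in a bounded part of finitely many $k$-dimensional subspaces, and $M_0\cup\dots\cup M_{k-1}$ lies in finitely many subspaces of lower dimension.

For (d), put $r_j:=(1+1/c_0)^jr$ and $z_0:=x$. Suppose $\dist(x,z_j)+r\leq r_j$. If $r_j\leq\delta(z_j)$, take $x'=z_j$. Otherwise, since $r_j<c_0$, a stratum of lower dimension contains a point $z_{j+1}$ within $r_j/c_0$ of $z_j$, and then $\dist(x,z_{j+1})+r\leq r_{j+1}$. The procedure stops after at most $d$ steps.
\end{proof}

By (b), on $B(z,r)$ the map $\phi_z$ also changes Hausdorff measures and Dirichlet integrals by a factor $1+O(r)$.

\begin{lemm}[Balls in a cone]\label{l:vol}
For $K\in\cK$ we have $b_K\perp E_K$. For all $y,y'\in K$ we have $b_K\cdot y\geq c\dist(y,E_K)$ and
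\[
|K\cap(B(y,1)\cup B(y',1))|\geq\alpha(K)\omega_d+c\min\{1,\dist(y,E_K)+\|y-y'\|\}.
\]
\end{lemm}

\begin{proof}
Let $n_i$ be the inward unit normals of the facets of $K$. They span $E_K^\perp$, so $\max_in_i\cdot y\geq c\dist(y,E_K)$. Put $Q:=K\cap B(o,1)$. By the divergence theorem on $Q$, we have $b_K=\sum_ia_in_i$, where $d\omega_da_i\geq c$ is the area of the part of the $i$th facet in $B(o,1)$. This proves the claims about $b_K$.

The set to be estimated contains $(y+Q)\cup(y'+Q)$. Since $Q$ is convex and contains a ball of radius $c$, integration along lines parallel to $y-y'$ shows that this union has volume at least $|Q|+c\min(1,\|y-y'\|)$.

If $K\neq\R^d$, choose $i$ to maximize $n_i\cdot y$. Take a point $p$ of the $i$th facet such that $B(p,c)$ lies in $B(o,1)$ and misses the hyperplanes of the other facets. Then $(K-y)\cap B(o,1)$ contains $Q$ and also the disjoint set $\{w\in B(p,c):-n_i\cdot y\leq n_i\cdot w<0\}$. So $|K\cap B(y,1)|\geq|Q|+c\min(1,\dist(y,E_K))$. Averaging the two bounds completes the proof.
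\end{proof}

We use the following theorem of Lions and Pacella \cite{LP}. If $K$ is a convex cone and $V\subset K$ has finite volume, then the perimeter of $V$ relative to the interior of $K$ is at least $d(\alpha(K)\omega_d)^{1/d}|V|^{1-1/d}$. The next lemma follows by the classical level set argument.

\begin{lemm}[Isocapacitary inequality]\label{l:iso}
Let $g$ be a compactly supported Lipschitz function on a cone $K$, with $g\geq1$ on a closed set $F\subset K$. Then
\[
\int_K\|\nabla g\|^2\geq d(d-2)(\alpha(K)\omega_d)^{2/d}|F|^{1-2/d}.
\]
\end{lemm}

\begin{proof}
Assume $|F|>0$. For $0<a<1$, let $m(a)\geq|F|$ be the volume of $\{g>a\}$ and $P(a)$ its relative perimeter. The coarea formula and two applications of the Cauchy--Schwarz inequality give
\[
\int_K\|\nabla g\|^2\geq\int_0^1\frac{P(a)^2}{-m'(a)}\,da\geq\Big(\int_0^1\frac{-m'(a)}{P(a)^2}\,da\Big)^{-1}.
\]
The last integral is at most $d^{-2}(\alpha(K)\omega_d)^{-2/d}\int_{|F|}^\infty u^{2/d-2}du$.
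\end{proof}

\section{The probability of avoiding a union of balls}\label{s:avoid}

From now on $\eps$ is small and, unless stated otherwise, $L/2\leq s\leq3\beta L$. Set
\[
t:=\kappa\eps^{2-d}s,\qquad \ell:=\frac{\eps}{(d-2)s},\qquad R:=\eps L^9,\qquad U_j:=\{x\in M:D_t(x)>\eps-j\ell\}.
\]
Thus $U_0$ is the uncovered set. Since $D_t$ is 1-Lipschitz,
\begin{equation}\label{e:lip}
x\in U_j\ \Longrightarrow\ B(x,\ell)\subset U_{j+1}.
\end{equation}
For a finite union $F\neq M$ of closed balls, let $\lambda(F)$ be the infimum of the Rayleigh quotient $\frac12\int\|\nabla f\|^2dv/\int f^2dv$ over non-zero Lipschitz functions $f$ vanishing on $F$.

\begin{lemm}[Exponential approximation]\label{l:exp}
For all $u>0$,
\[
(1-C\lambda(F))e^{-u\lambda(F)}\leq\Pr[X[0,u]\cap F=\varnothing]\leq e^{-u\lambda(F)}.
\]
\end{lemm}

\begin{proof}
Work in $L^2(v/v(M))$. The probability equals $\langle1,P^F_u1\rangle$, where $P^F_u$ is the semigroup killed on $F$. The Lipschitz functions compactly supported in $M\setminus F$ are a core for its Dirichlet form \cite[Section 4.4]{FOT}. By truncation, their closure contains all Lipschitz functions vanishing on $F$. So $\lambda(F)$ is the lowest eigenvalue, which gives the upper bound. If $\varphi$ is a corresponding unit eigenfunction, the probability is at least $e^{-u\lambda(F)}\langle1,\varphi\rangle^2$. Finally $1-\langle1,\varphi\rangle^2$ is the variance of $\varphi$, which is at most $C\lambda(F)$ by \eqref{e:sob}.
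\end{proof}

Call $z\in M$ a {\em base} for a set $\X\subset M$ if
\[
\dist(x,z)+2R\leq\min(\delta(z),\eps L^{10})\qquad\text{for all }x\in\X.
\]
By Lemma \ref{l:chart}(d), every set of diameter $O(R)$ has a base. A {\em configuration} is a finite list of non-empty finite sets $\X_i$, at distance at least $3R$ from one another, together with a base $z_i$ for each $\X_i$.

\begin{lemm}[Lower bound for the eigenvalue]\label{l:low}
Fix $n$, and take a configuration with at most $n$ points. Let $F_i$ be a union of closed balls with radii in $[\eps/2,2\eps]$, one centred at each point of $\X_i$, and let $F=\bigcup_iF_i$. Then $\lambda(F)\leq C\eps^{d-2}$ and
\[
t\lambda(F)\geq s\sum_i\alpha(z_i)^{2/d}\Big(\frac{|\phi_{z_i}(F_i)|}{\omega_d\eps^d}\Big)^{1-2/d}-CL^{-2}.
\]
\end{lemm}

\begin{proof}
The first claim follows from the test function $\min(1,\dist(\cdot,F)/\eps)$.

Let $f$ be a Lipschitz function vanishing on $F$, with Rayleigh quotient at most $2\lambda(F)$. By \eqref{e:sob}, its variance is $O(\eps^{d-2})$ times its mean square. We may therefore scale $f$ to have mean 1, and then $\int f^2dv=v(M)(1+O(\eps^{d-2}))$. The function $u:=1-f$ equals 1 on $F$, and $\|u\|_{L^{2d/(d-2)}}\leq C\eps^{(d-2)/2}$ by \eqref{e:sob}. Markov's inequality gives
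\[
v\{u>L^{-3}\}^{1/d}\leq C\eps L^{6/(d-2)}\leq C\eps L^6.
\]
So by H\"older's inequality, $\|(u-L^{-3})_+\|_{L^2}\leq C\eps L^6\,\eps^{(d-2)/2}$. Define
\[
g_i:=\Big(1-\frac{\dist(\cdot,F_i)}{R}\Big)_+\ \frac{(u-L^{-3})_+}{1-L^{-3}} .
\]
These functions have disjoint supports, and $g_i=1$ on $F_i$. Since $\eps L^6/R=L^{-3}$, the product rule gives
\[
(1-L^{-3})\Big\|\nabla\sum_ig_i\Big\|_{L^2}\leq\|\nabla f\|_{L^2}+CL^{-3}\eps^{(d-2)/2}.
\]
Hence $\sum_i\|\nabla g_i\|_{L^2}^2\leq\|\nabla f\|_{L^2}^2+CL^{-3}\eps^{d-2}$.

As $z_i$ is a base, $g_i\circ\phi_{z_i}^{-1}$ extends by zero to a Lipschitz function on $K_{z_i}$. Its Dirichlet integral is $1+O(\eps L^{10})$ times that of $g_i$. By Lemma \ref{l:iso},
\[
\|\nabla f\|_{L^2}^2\geq d(d-2)\sum_i(\alpha(z_i)\omega_d)^{2/d}|\phi_{z_i}(F_i)|^{1-2/d}-CL^{-3}\eps^{d-2}.
\]
Multiply by $t/(2v(M))=s/(d(d-2)\omega_d\eps^{d-2})$ and take the infimum over $f$.
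\end{proof}

\begin{prop}[Sharp estimate near the apex]\label{p:sharp}
Fix $n$ and $A$. Take at most $n$ points $z_i$, at distance at least $4R$ from one another, with $\delta(z_i)\geq3R$. For each $i$ take between 1 and $n$ pairs $(y_{ij},u_{ij})\in K_{z_i}\times\R$ with $\|y_{ij}\|,|u_{ij}|\leq A$. Put $h_i(\xi):=\max_j(u_{ij}+y_{ij}\cdot\xi)$. Then
\begin{multline*}
\Pr\big[D_t(\phi_{z_i}^{-1}(\ell y_{ij}))>\eps+\ell u_{ij}\ \ \forall i,j\big]\\
=\exp\Big(-\sum_i\Big(s\alpha(z_i)+\int h_i\,d\sigma_{K_{z_i}}\Big)+O(L^{-1})\Big).
\end{multline*}
If all the $y_{ij}$ and $u_{ij}$ vanish, the error term is $O(L^{-2})$.
\end{prop}

\begin{proof}
Put $\eta:=CL^{-2}$ in general, and $\eta:=L^{-3}$ in the last case. The event says that $X[0,t]$ avoids $F=\bigcup_iF_i$, where $F_i:=\bigcup_jB(\phi_{z_i}^{-1}(\ell y_{ij}),\eps+\ell u_{ij})$. By Lemma \ref{l:exp} it suffices to prove that
\begin{equation}\label{e:lam}
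t\lambda(F)=\sum_i\Big(s\alpha(z_i)+\int h_i\,d\sigma_{K_{z_i}}\Big)+O(L\eta).
\end{equation}

The Euclidean ball $B(\ell y,\eps+\ell u)$ has radial function $\eps+\ell(u+y\cdot\xi)+O(\|y\|^2\ell^2/\eps)$. So by Lemma \ref{l:chart}(b), $\phi_{z_i}(F_i)$ lies between the two sets
\[
\{r\xi:\xi\in K_{z_i}\cap\bS,\ 0\leq r\leq\rho_i^\pm(\xi)\},\qquad \rho_i^\pm:=\eps+\ell h_i\pm\eta\eps.
\]
Therefore
\[
\frac{|\phi_{z_i}(F_i)|}{\omega_d\eps^d}=\alpha(z_i)+\frac{d\ell}{\eps}\int h_i\,d\sigma_{K_{z_i}}+O(\eta).
\]
Since $s(d-2)\ell/\eps=1$, Lemma \ref{l:low} and Taylor's theorem give the lower bound in \eqref{e:lam}.

For the upper bound, define $g_i(r\xi):=\min\{1,(\rho_i^+(\xi)/r)^{d-2}\}$ on $K_{z_i}$. For $r>\rho_i^+(\xi)$,
\[
\|\nabla g_i\|^2=(d-2)^2(\rho_i^+)^{2d-4}r^{2-2d}\big(1+\|\nabla_\xi\log\rho_i^+\|^2\big),
\]
and $\|\nabla_\xi\log\rho_i^+\|^2=O(\eta)$. Integrating in polar coordinates,
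\[
\int_{K_{z_i}}\|\nabla g_i\|^2=d(d-2)\omega_d\eps^{d-2}\Big(\alpha(z_i)+\frac{(d-2)\ell}{\eps}\int h_i\,d\sigma_{K_{z_i}}+O(\eta)\Big).
\]
The function $\tilde g_i:=(g_i-L^{-3})_+/(1-L^{-3})$ equals 1 on $\phi_{z_i}(F_i)$ and vanishes outside $B(o,2\eps L^3)$. Thus the functions $\tilde g_i\circ\phi_{z_i}$, extended by zero, have disjoint supports. The test function $f:=1-\sum_i\tilde g_i\circ\phi_{z_i}$ vanishes on $F$ and has $\int f^2dv=v(M)-O(R^d)$. It gives the upper bound in \eqref{e:lam}.
\end{proof}

To bound the probability for arbitrary configurations, take a small constant $\gamma>0$ and define
\begin{gather*}
w(x,x'):=e^{-\gamma\min(\dist(x,x'),\eps)/\ell}\,\1\{\dist(x,x')\leq\eps L^{11}\},\\
\Lambda(dz):=\sum_{k=0}^d\ell^{-k}e^{-s\alpha(z)}\1_{M_k}(z)v_k(dz),\qquad q(x):=\int w(x,z)\Lambda(dz).
\end{gather*}
Since $\eps/\ell\asymp L$, the quantity $e^{-\gamma\eps/\ell}$ is smaller than every power of $1/L$. Hence, uniformly in $x\in M$ and $a\geq0$,
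\begin{equation}\label{e:w}
\ell^{-d}\int_{\dist(x,x')\geq a\ell}w(x,x')\,v(dx')\leq Ce^{-ca}+o(1).
\end{equation}
In particular,
\begin{equation}\label{e:q}
\ell^{-d}\int q\,dv\leq C\Lambda(M).
\end{equation}

\begin{prop}[General upper bound]\label{p:gen}
Fix $n$. If $\gamma=\gamma(n)$ is small enough, then for every configuration with at most $n$ points and every choice of $x_i\in\X_i$,
\[
\Pr\Big[\bigcup_i\X_i\subset U_2\Big]\leq C\prod_i\Big(\min\{e^{-s\alpha(z_i)},q(x_i)\}\prod_{x\in\X_i}w(x_i,x)\Big).
\]
\end{prop}

\begin{proof}
Let $F_i$ be the union of the balls of radius $\eps-2\ell$ centred on $\X_i$, and let $\Delta_i$ be the distance from $\phi_{z_i}(x_i)$ to $E_{K_{z_i}}$. For each $x\in\X_i$, the set $\phi_{z_i}(F_i)$ contains $K_{z_i}\cap B(\phi_{z_i}(x),\eps-3\ell)$. Apply Lemma \ref{l:vol}, rescaled, to the images of $x_i$ and of the point of $\X_i$ furthest from $x_i$. This gives
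\[
\frac{|\phi_{z_i}(F_i)|}{\omega_d\eps^d}\geq\alpha(z_i)+c\min\Big\{1,\frac{\Delta_i+\diam\X_i}{\eps}\Big\}-\frac CL .
\]
By Lemmas \ref{l:exp} and \ref{l:low}, the probability is at most
\begin{equation}\label{e:gen}
C\prod_i\exp\big(-s\alpha(z_i)-c_1\min(\Delta_i+\diam\X_i,\eps)/\ell\big),
\end{equation}
where $c_1>0$ does not depend on $\gamma$.

Suppose $z_i\in M_k$. By Lemma \ref{l:chart}(b), the orthogonal projection of $\phi_{z_i}(x_i)$ onto $E_{K_{z_i}}$ is the image of a point $z'\in M_k$. This point satisfies $\dist(x_i,z')\leq2\Delta_i=O(\eps L^{10})$ and $\alpha(z')=\alpha(z_i)+O(\eps L^{10})$. Using Lemma \ref{l:chart}(c) at $z'$ with $r=\ell$, we obtain
\[
q(x_i)\geq c\exp\big(-s\alpha(z_i)-2\gamma\min(\Delta_i,\eps)/\ell\big).
\]
The result now follows from \eqref{e:gen}, provided $(n+2)\gamma\leq c_1$.
\end{proof}

\section{Proof of the strong law of large numbers}\label{s:slln}

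\begin{proof}[Proof of Theorem \ref{t:slln}]
Fix $\eta\in(0,1/2)$. First take $s=(1+\eta)\beta L$. For $k\geq1$ we have $e^{-s\alpha}\leq\eps^{(1+\eta)k}$ on $M_k$, and $M_0$ is finite. So $\Lambda(M)=O(\eps^c)$. By \eqref{e:lip}, Proposition \ref{p:gen} and \eqref{e:q},
\begin{equation}\label{e:up}
\Pr[U_0\neq\varnothing]\leq C\ell^{-d}\,\E\,v(U_1)\leq C\Lambda(M)=O(\eps^c).
\end{equation}

Next take $s=(1-\eta)\beta L$. By the definition of $\beta$ and Lemma \ref{l:chart}(c), there are $k\geq1$, $\eta'>0$ and a compact set $\Gamma\subset M_k\setminus\{x_0\}$ such that $v_k(\Gamma)>0$ and $(1-\eta)\beta\alpha\leq k-\eta'$ on $\Gamma$. The function $\delta$ is bounded away from zero on $\Gamma$. Choose at least $cR^{-k}$ points of $\Gamma$ at mutual distance at least $4R$, and let $N$ be the number of them in $U_0$. The last part of Proposition \ref{p:sharp}, applied to single points and to pairs, gives
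\[
\E N\geq cR^{-k}\eps^{k-\eta'}\geq\eps^{-\eta'/2},\qquad {\rm Var}\,N\leq\E N+CL^{-2}(\E N)^2.
\]
By Chebyshev's inequality,
\begin{equation}\label{e:down}
\Pr[U_0\cap\Gamma=\varnothing]=O(L^{-2}).
\end{equation}

Both \eqref{e:up} and \eqref{e:down} are summable along $\eps_j=(1-\eta)^j$. Let $\cC_\eps(\Gamma)$ be the time taken to come within $\eps$ of every point of $\Gamma$. By the Borel--Cantelli lemma and monotonicity in $\eps$, we have $\Pr$-almost surely
\[
\limsup_{\eps\downarrow0}\frac{\eps^{d-2}\cC_\eps}{\kappa L}\leq\frac{(1+\eta)\beta}{(1-\eta)^{d-2}},\qquad
\liminf_{\eps\downarrow0}\frac{\eps^{d-2}\cC_\eps(\Gamma)}{\kappa L}\geq(1-\eta)^{d-1}\beta .
\]
Under $\Pr_{x_0}$ the law of $X_u$ is absolutely continuous for $u>0$. So these bounds hold almost surely for the shifted paths $X_{u+\cdot}$, for all rational $u>0$. The upper bound passes at once to the unshifted path. So does the lower bound, since $X[0,u]$ is at positive distance from $\Gamma$ when $u$ is small. Finally use $\cC_\eps\geq\cC_\eps(\Gamma)$ and let $\eta\downarrow0$ along a sequence.
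\end{proof}

\section{The limiting profile of a hole}\label{s:H}

Fix $K\in\cK$, and write $E=E_K$ and $k=\dim E$. With $\{(\xi_i,\tau_i)\}$ as in the definition of $Z_K$, put
\[
Y(y):=\min_i(\tau_i-y\cdot\xi_i),\qquad y\in\R^d,
\]
so that $Z_K=\{Y>0\}$. For $z\in K$ and $a\in\R$, let $\nu_{z,a}$ be $e^{-\alpha(K)a-b_K\cdot z}$ times the law of $a+Y(\cdot-z)$, regarded as a 1-Lipschitz function $f$ on $K$. The measure $\nu_{z,a}$ is carried by $\{f(z)>a\}$. The Poisson void probabilities give, for finitely many $(y_j,u_j)\in K\times\R$,
\[
\nu_{z,a}[f(y_j)>u_j\ \forall j]=\exp\Big(-\int\max\big\{a+z\cdot\xi,\ \max_j(u_j+y_j\cdot\xi)\big\}\sigma_K(d\xi)\Big).
\]
Hence, if $a'\leq a-\|z\|$, then $\nu_{z,a}$ is the restriction of $\nu_{o,a'}$ to $\{f(z)>a\}$. Let $\nu_K$ be the increasing limit of $\nu_{o,a'}$ as $a'\to-\infty$. This is a $\sigma$-finite measure whose restriction to $\{f(z)>a\}$ is $\nu_{z,a}$, and
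\begin{equation}\label{e:nu}
\nu_K[f(y_j)>u_j\ \forall j]=\exp\Big(-\int\max_j(u_j+y_j\cdot\xi)\,\sigma_K(d\xi)\Big).
\end{equation}
Since $b_K\perp E$, the measure $\nu_K$ is invariant under the shifts $f\mapsto f(\cdot+e)$, $e\in E$.

For any fixed non-empty closed $V\subset K$, we claim that $\nu_K$-almost every $f$ satisfies
\begin{equation}\label{e:ae}
f(y)\to-\infty\text{ as }\|y\|\to\infty,\qquad |\{f=-1\}|=0,\qquad \sup\nolimits_Vf\neq0.
\end{equation}
Indeed, the $\xi_i$ are dense in $K\cap\bS$. So there are finitely many of them such that each unit vector in $K$ has inner product greater than $1/2$ with one of these. This gives the first property. The second holds because $Y$ is piecewise affine with non-zero gradient. For the third, \eqref{e:nu} shows that adding a constant to $f$ multiplies $\nu_K$ by a positive constant. Thus either all of the disjoint sets $\{\sup_Vf=a\}$, $a\in\R$, are null or none is, and $\sigma$-finiteness rules out the latter.

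Define
\[
\Phi(f):=\frac{\1\{\sup_Kf>0\}}{|\{y\in K:f(y)>-1\}|},\qquad \Psi(K,y):=\int\1\{f(y)>-1\}\,\Phi(f)\,\nu_K(df),
\]
with the convention $0/0=0$, used from now on. If $f(y)>0$ then $f>-1$ on $K\cap B(y,1)$, so $\Phi\leq C$. The change of base point in the next proof is of a kind familiar from the study of Pickands constants; see \cite{DY}.

\begin{lemm}[The constant $H$]\label{l:H}
(a) $\Psi(K,y)$ is positive, is unchanged when an element of $E$ is added to $y$, and is at most $Ce^{-c\dist(y,E)}$. Also $\Psi(TK,Ty')\to\Psi(K,y)$ as the linear map $T$ tends to the identity and $y'\to y$ in $K$.

(b) $H(K)=\int_{\hat K}\Psi(K,y)\,dy$. Consequently $c\leq H(K)\leq C$ on $\cK$.

(c) Formula \eqref{e:Hexp} holds.
\end{lemm}

\begin{proof}
(a) Positivity follows from \eqref{e:ae}, and invariance from that of $\nu_K$. We have
\[
\Psi(K,y)=e^{\alpha(K)-b_K\cdot y}\,\E\,\Phi(Y(\cdot-y)-1),
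\]
so the bound follows from Lemma \ref{l:vol}. For continuity, obtain the Poisson processes for all the cones $TK$ by restricting one process on $\bS\times(0,\infty)$. Almost surely no $\xi_i$ lies in $\partial K$. For $T$ near the identity and $y'$ near $y$, the finitely many points used in proving \eqref{e:ae} confine $TK\cap(Ty'+Z_{TK})$ to a fixed ball. On any fixed ball, $Y$ does not depend on $T$ once $T$ is close enough to the identity. By \eqref{e:ae} the value of $\Phi$ converges almost surely, and bounded convergence applies.

(b) Let $\cA:=\{\sup_Kf>0\}$. Call a functional $g\geq0$ a {\em gauge} if $\int_Eg(f(\cdot+e))\,de=1$ for almost every $f\in\cA$. For gauges $g$ and $g'$, shift invariance gives
\[
\int_\cA g\,d\nu_K=\int_E\int_\cA g(f)g'(f(\cdot+e))\,d\nu_K\,de=\int_E\int_\cA g(f(\cdot-e))g'(f)\,d\nu_K\,de=\int_\cA g'\,d\nu_K.
\]
For $a\in\{0,-1\}$, the functional
\[
g_a(f):=\frac{\int_{\hat K}\1\{f(y)>a\}\,dy}{|\{y\in K:f(y)>a\}|}
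\]
is a gauge. Its integral over $\cA$ is $\int_{\hat K}\Psi(K,y)dy$ for $a=-1$. For $a=0$ it is \eqref{e:H}, since $\nu_K$ restricted to $\{f(y)>0\}$ is $\nu_{y,0}$. The bounds on $H$ now follow from (a) and the compactness of $\cK$.

(c) Suppose $K$ is non-obtuse. For $y\in K$ with projection $e$ onto $E$, we have $y\cdot\xi\geq e\cdot\xi$ for all $\xi\in K$. Hence $\sup_Kf=\sup_Ef$ for almost every $f$. Therefore $\1\{f(o)>0\}/{\rm vol}_k(E\cap\{f>0\})$ is a gauge, and $H(K)=\E[1/{\rm vol}_k(Z_K\cap E)]$.

Since $\sigma_K$ is invariant under orthogonal maps of $E$, the set $Z_K\cap E$ is the zero cell of a stationary isotropic Poisson hyperplane process in $E$. The mean number of its hyperplanes meeting the segment from $o$ to a unit vector $e\in E$ is
\[
m:=\int(e\cdot\xi)_+\,\sigma_K(d\xi)=\alpha(K)\int(e\cdot\xi)_+\,\sigma(d\xi)=\frac{\alpha(K)\omega_{d-1}}{d\,\omega_d}.
\]
Here we used that, under $\sigma$, the direction of the $E^\perp$-component of $\xi$ is independent of its $E$-component. For such a process, the mean reciprocal volume of the zero cell is the mean number of cells per unit volume, and this equals $\omega_k(m/2)^k$; see \cite[Sections 10.3 and 10.4]{SW}.
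\end{proof}

\section{Proof of Theorems \ref{t:smooth} and \ref{t:main}}\label{s:weak}

Note that $\mu_{\eps,s}(dz)=H(K_z)\Lambda(dz)$. Until the final two proofs, assume that $s=s(\eps)\in[L/2,3\beta L]$ is such that $\mu_{\eps,s}(M)$ stays bounded as $\eps\downarrow0$. By Lemma \ref{l:H}(b), $\Lambda(M)\leq C$. In each argument below, $\gamma$ is chosen to suit the number of points involved.

\begin{lemm}[Negligible regions]\label{l:neg}
As $\eps\downarrow0$,
\[
\Lambda\{z:\delta(z)\leq4R\}\to0,\qquad \sup_{x\in M}\ \ell^{-d}\int_{B(x,\sqrt\eps)}q\,dv\to0.
\]
\end{lemm}

\begin{proof}
For $z\in M_k$, Lemma \ref{l:chart}(c) with $r=1/L$ gives $\Lambda(M)\geq cL^{-k}\ell^{-k}e^{-s\alpha(z)}$. Thus $\Lambda\leq CL^kv_k$ on $M_k$. Also $\Lambda(M_0)\to0$. The other two bounds in Lemma \ref{l:chart}(c) now give the first claim, and show that $\sup_x\Lambda(B(x,2\sqrt\eps))\to0$. The second claim follows from this and \eqref{e:w}.
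\end{proof}

Let $\cG$ be the event that no two points of $U_1$ are at a distance in $(\eps,5R]$.

\begin{lemm}[Holes are small and far apart]\label{l:good}
We have $\Pr[\cG]\to1$, and $\E[(\ell^{-d}v(U_1))^n]$ is bounded for each fixed $n$.
\end{lemm}

\begin{proof}
If $\cG$ fails then, by \eqref{e:lip}, the pairs of points of $U_2$ at a distance in $[\eps/2,6R]$ form a set of measure at least $c\ell^{2d}$. Treat each such pair as a configuration consisting of one set. Proposition \ref{p:gen}, \eqref{e:w} and \eqref{e:q} give
\[
\Pr[\cG^c]\leq C\ell^{-2d}\iint_{\dist(x,x')\geq\eps/2}q(x)w(x,x')\,v(dx')v(dx)\to0.
\]

Next, $\E[v(U_1)^n]$ is the integral over $M^n$ of the probability that all $n$ points lie in $U_1$. Join two of the points if their distance is less than $3R$. The components have diameter $O(R)$, so they form a configuration. By Proposition \ref{p:gen}, \eqref{e:w} and \eqref{e:q}, each partition of the indices into components contributes $O(\ell^{dn})$.
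\end{proof}

We count holes by integrating the weight
\[
W(x):=\frac{\1\{x\in U_1,\ B(x,\eps)\cap U_0\neq\varnothing\}}{v(U_1\cap B(x,2\eps))}.
\]
By \eqref{e:lip},
\begin{equation}\label{e:W}
W(x)\leq C\ell^{-d}\,\1\{x\in U_1\}.
\end{equation}
Call $(x_1,\dots,x_n)$ {\em separated} if $\dist(x_i,x_j)>5R$ for all $i\neq j$.

\begin{lemm}[Mixed moments of the weight]\label{l:mixed}
Fix $n$ and $A$. Let $x_i=\phi_{z_i}^{-1}(\ell y_i)$, $1\leq i\leq n$, be separated, where $\delta(z_i)\geq3R$ and $y_i\in K_{z_i}\cap B(o,A)$. Then, uniformly over such choices,
\[
\E\prod_{i=1}^nW(x_i)=(1+o(1))\prod_{i=1}^n\ell^{-d}e^{-s\alpha(z_i)}\Psi(K_{z_i},y_i).
\]
\end{lemm}

\begin{proof}
It suffices to show that any sequence of choices with $\eps\downarrow0$ has a subsequence along which the formula holds. By Lemma \ref{l:chart}(a) we may assume that $K_{z_i}=T_iK_i$, where $K_i\in\cK$ is fixed and $T_i$ tends to the identity, and that $y_i\to y_i^*\in K_i$. Define
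\[
f_i(y):=\ell^{-1}\big(D_t(\phi_{z_i}^{-1}(\ell T_iy))-\eps\big),\qquad y\in K_i\cap B(o,\eps/\ell),
\]
and let $Q$ be the event that all the $x_i$ lie in $U_1$. By Proposition \ref{p:sharp} and \eqref{e:nu},
\begin{equation}\label{e:Q}
\Pr[Q]=(1+o(1))\prod_ie^{-s\alpha(z_i)}\,\nu_{K_i}[f(y_i^*)>-1].
\end{equation}
The same proposition applies to the intersection of $Q$ with finitely many events $\{f_i(y)>u\}$. It shows that, given $Q$, the finite-dimensional distributions of $(f_1,\dots,f_n)$ converge to those of independent functions $f_i^*$ with laws $\nu_{K_i}[\,\cdot\mid f(y_i^*)>-1]$. The $f_i$ are 2-Lipschitz, so the convergence in distribution holds in the topology of uniform convergence on bounded sets.

Fix $a>4A+4$ and put
\[
\Phi_a(f):=\frac{\1\{\sup_{\|y\|\leq a}f(y)>0\}}{|\{f>-1\}\cap B(o,a+1)|}.
\]
On 2-Lipschitz functions on $K_i$, this is bounded uniformly in $a$. By \eqref{e:ae}, it is almost surely continuous at $f_i^*$. Hence
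\begin{equation}\label{e:Phi}
\E\Big[\prod_i\Phi_a(f_i)\,\Big|\,Q\Big]\to\prod_i\E\,\Phi_a(f_i^*).
\end{equation}
Again by \eqref{e:ae}, $\E\,\Phi_a(f_i^*)\to\E\,\Phi(f_i^*)$ as $a\to\infty$.

If $Q$ occurs and $U_1\cap B(x_i,2\eps)\subset B(x_i,a\ell/2)$, then $\ell^dW(x_i)=(1+o(1))\Phi_a(f_i)$ by Lemma \ref{l:chart}(b). If this inclusion fails then, by \eqref{e:lip}, $U_2$ has volume at least $c\ell^d$ in the annulus $\{x:a\ell/4\leq\dist(x_i,x)\leq3\eps\}$. For $x$ in this annulus, $z_i$ is a base for $\{x_i,x\}$. So by Proposition \ref{p:gen} and \eqref{e:Q},
\[
\Pr[x\in U_2\mid Q]\leq Cw(x_i,x).
\]
By \eqref{e:w}, the inclusion fails with conditional probability at most $Ce^{-ca}+o(1)$. Combining this with \eqref{e:W} and \eqref{e:Phi}, and letting $a\to\infty$, we obtain
\[
\E\Big[\prod_i\ell^dW(x_i)\,\Big|\,Q\Big]\to\prod_i\E\,\Phi(f_i^*).
\]
The product of the weights vanishes off $Q$. Multiplying by \eqref{e:Q} and using Lemma \ref{l:H}(a) completes the proof.
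\end{proof}

Fix a continuous function $g:M\to[0,1]$. Let $I_n$ be the integral of $\prod_{i=1}^ng(x_i)W(x_i)$, with respect to $v^{\otimes n}$, over all separated $n$-tuples.

\begin{lemm}[Integrated moments]\label{l:int}
For each fixed $n$, we have $\E I_n-(\int g\,d\mu_{\eps,s})^n\to0$.
\end{lemm}

\begin{proof}
Take $A\geq1$. In this proof $c$, $C$ and the $O(\cdot)$ terms do not depend on $A$, while $o(1)$ refers to $\eps\downarrow0$ with $A$ fixed. Let $M_k^*:=\{z\in M_k:\delta(z)\geq3R\}$. For $z\in M_k^*$ and $x\in M$ put
\[
J(z,x):=\frac{\1\{\dist(x,M_k)\leq A\ell,\ \dist(x,z)\leq2A\ell\}}{v_k(M_k\cap B(x,2A\ell))},\qquad
\theta(x):=\sum_{k=0}^d\int_{M_k^*}J(z,x)\,v_k(dz).
\]
The sets $M_k^*$ are at distance at least $3R$ from one another. So at most one $k$ contributes to $\theta(x)$, and $0\leq\theta\leq1$. If $x$ is within $A\ell$ of some $z\in M_k$ with $\delta(z)>4R$, then $M_k\cap B(x,2A\ell)\subset M_k^*$ and $\theta(x)=1$. By \eqref{e:w} and Lemma \ref{l:neg},
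\begin{equation}\label{e:theta}
\ell^{-d}\int(1-\theta)q\,dv\leq Ce^{-cA}+o(1).
\end{equation}

By \eqref{e:W} and Proposition \ref{p:gen}, $\E\prod_iW(x_i)\leq C\prod_i\ell^{-d}q(x_i)$ for separated tuples. So by \eqref{e:q} and \eqref{e:theta}, inserting the factor $\prod_i\theta(x_i)$ changes $\E I_n$ by at most $Ce^{-cA}+o(1)$. Where this factor is non-zero, Lemma \ref{l:mixed} (with $3A$ for $A$) gives $\E\prod_iW(x_i)=(1+o(1))\prod_i\E W(x_i)$. By Lemma \ref{l:neg}, the integral of $\prod_i\E W(x_i)$ over tuples that are not separated tends to zero. Thus
\begin{equation}\label{e:In}
\E I_n=\Big(\int g\,\theta\,\E W\,dv\Big)^n+O(e^{-cA})+o(1).
\end{equation}

To evaluate this integral, fix $z\in M_k^*$ and substitute $x=\phi_z^{-1}(\ell y)$. Write $y=e+\hat y$ with $e\in E_{K_z}$ and $\hat y\in\hat K_z$. By Lemma \ref{l:chart}(b), the difference between $\ell^kJ(z,x)$ and
\[
\frac{\1\{\|\hat y\|\leq A,\ \|y\|\leq2A\}}{\omega_k(4A^2-\|\hat y\|^2)^{k/2}}
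\]
tends to zero in $L^1(K_z,dy)$, uniformly in $z$. For $\|\hat y\|\leq A$ this function integrates to 1 over $e$, while $\Psi(K_z,y)$ does not depend on $e$. So Lemma \ref{l:mixed} gives
\[
\int J(z,x)g(x)\,\E W(x)\,v(dx)=\ell^{-k}e^{-s\alpha(z)}\Big(g(z)\int_{\hat K_z\cap B(o,A)}\Psi(K_z,\hat y)\,d\hat y+o(1)\Big).
\]
By Lemma \ref{l:H}, the last integral is $H(K_z)+O(e^{-cA})$. Integrate over $z\in M_k^*$, sum over $k$ and use Lemma \ref{l:neg}, to get
\[
\int g\,\theta\,\E W\,dv=\int g\,d\mu_{\eps,s}+O(e^{-cA})+o(1).
\]
Substitute this in \eqref{e:In}, and let $\eps\downarrow0$ and then $A\to\infty$.
\end{proof}

\begin{prop}[Generating functional of the holes]\label{p:pgf}
Suppose $s\in[L,2\beta L]$ and $\mu_{\eps,s}(M)$ is bounded. For each $x_0\in M$ and each continuous $g:M\to[0,1]$,
\[
\E_{x_0}\prod_{x\in\Xi_{\eps,s}}(1-g(x))-\exp\Big(-\int g\,d\mu_{\eps,s}\Big)\to0.
\]
\end{prop}

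\begin{proof}
We first treat the stationary process, allowing $s\in[L/2,3\beta L]$. Let $N:=\#\Xi_{\eps,s}$, and let $\Sigma_n$ be the sum of $g(x_1)\cdots g(x_n)$ over ordered $n$-tuples of distinct points of $\Xi_{\eps,s}$.

On $\cG$, the relation $\dist(x,x')\leq\eps$ is an equivalence relation on $U_1$. Distinct classes are more than $5R$ apart, and the class of $x$ is $U_1\cap B(x,2\eps)$. A class that meets $U_0$ contains exactly one point of $\Xi_{\eps,s}$, and $W$ integrates to 1 over it. On the other classes $W=0$. Since $g$ is uniformly continuous, $|\Sigma_n-I_n|\leq o(1)N^n$ on $\cG$.

Whether or not $\cG$ occurs, $N^n$, $\Sigma_n$ and $I_n$ are at most $(C\ell^{-d}v(U_1))^n$, by \eqref{e:lip} and \eqref{e:W}. So Lemma \ref{l:good} and the Cauchy--Schwarz inequality give $\E|\Sigma_n-I_n|\to0$. By Lemma \ref{l:int}, $\E\Sigma_n-(\int g\,d\mu_{\eps,s})^n\to0$. By the Bonferroni inequalities, the partial sums of $\sum_{n\geq0}(-1)^n\Sigma_n/n!$, with $\Sigma_0=1$, lie alternately above and below $\prod(1-g(x))$. This proves the assertion under $\Pr$.

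Now start at $x_0$ and fix $t_0\geq1$. We claim that, with probability tending to 1, the paths $X[0,t]$ and $X[t_0,t]$ leave the same set uncovered. If they do not, there is a ball of radius $\ell$ all of whose points $y$ satisfy $D_{t_0}(y)\leq2\eps$ and $\dist(y,X[t_0+1,t])>\eps-\ell$. Given the path up to time $t_0$, the latter event has probability at most $Cq(y)$. This follows from \eqref{e:mix} and Proposition \ref{p:gen}, since by Lemmas \ref{l:exp} and \ref{l:low}, shortening the time by $t_0+1$ changes the stationary probability by a factor $1+o(1)$. The claim therefore fails with probability at most
\begin{equation}\label{e:start}
C\ell^{-d}\int\Pr_{x_0}[D_{t_0}(y)\leq2\eps]\,q(y)\,v(dy).
\end{equation}
Suppose $\dist(x_0,y)>\sqrt\eps$. By \eqref{e:gauss} and \eqref{e:mix}, the mean time spent in $B(y,2\eps)$ before time $t_0+1$ is at most $C\eps^d\eps^{-(d-2)/2}$. Starting from any point of that ball, the mean time spent in it before time 1 is at least $c\eps^2$. By the strong Markov property, $\Pr_{x_0}[D_{t_0}(y)\leq2\eps]\leq C\eps^{(d-2)/2}$. So \eqref{e:start} tends to zero by \eqref{e:q} and Lemma \ref{l:neg}, which proves the claim.

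By \eqref{e:mix}, the law of $X_{t_0+\cdot}$ is within $Ce^{-ct_0}$ of $\Pr$ in total variation, with $c$ and $C$ independent of $t_0$. Replacing $t$ by $t-t_0$ changes $s$ by $o(1)$, and so changes $\mu_{\eps,s}$ by a factor $1+o(1)$. The result follows from the stationary case on letting $\eps\downarrow0$ and then $t_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $m_\eps(s):=\mu_{\eps,s}(M)$. The term $k=d$ in \eqref{e:mu} shows that $m_\eps(s)\geq c\eps^{1-d}$ for $1\leq s\leq L$. Since $\alpha\geq c$, the function $m_\eps$ is continuous and decreasing on $[L,\infty)$ for small $\eps$. Also $m_\eps(2\beta L)\to0$, by the definition of $\beta$.

Thus for each $a\in(0,\infty)$ and all small $\eps$, there is $s_a\in[L,2\beta L]$ with $m_\eps(s_a)=a$. Proposition \ref{p:pgf} with $g\equiv1$ gives $\Pr_{x_0}[S_\eps\leq s_a]\to e^{-a}$. Apply this with $e^{-a}=j/n$ for $0<j<n$. By monotonicity and the preceding bounds, the supremum in (a) has limit superior at most $1/n$. Since $n$ is arbitrary, (a) follows.

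Under the hypothesis of (b), we have $s\in[L,2\beta L]$ for small $\eps$. Proposition \ref{p:pgf} with $g=1-e^{-h}$, for continuous $h\geq0$, shows that the Laplace functional of $\Xi_{\eps,s}$ converges to that of the Poisson process with intensity measure $\mu$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth} and Corollary \ref{c:poly}]
In both cases each $M_k$ has finitely many components. On each component the tangent cone is congruent to a fixed cone $K$. Take $s=\beta(L+\log L)+\zeta$. On such a component, the density of $\mu_{\eps,s}$ with respect to $v_k$ is
\[
(1+o(1))\,((d-2)\beta)^kH(K)\,e^{-\alpha(K)\zeta}\,(\eps/L)^{\beta\alpha(K)-k}.
\]
If $k<\beta\alpha(K)$ this tends to zero. Otherwise $k=\beta\alpha(K)$, and it tends to $((d-2)\beta)^kH(K)e^{-k\zeta/\beta}$. For non-obtuse $K$, this limit equals $c_{d,k}e^{-k\zeta/\beta}$ by \eqref{e:Hexp}. Corollary \ref{c:poly} now follows from Theorem \ref{t:main}.

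For a $C^2$ boundary, the only non-empty strata are $M_d$, where $\alpha=1$, and $M_{d-1}=\partial M$, where the cone is a half-space. Hence $\beta=2(d-1)>d$, and $\mu_{\eps,s}$ converges to $c_{d,d-1}e^{-\zeta/2}v_{d-1}$ on $\partial M$. Theorem \ref{t:smooth} follows from Theorem \ref{t:main}.
\end{proof}

\end{document}
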